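\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\AA{{\mathbb A}}
\def\KK{{\mathbb K}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\Of{{\mathcal O}}
\def\D{{\mathcal D}}
\def\CS{{\mathcal S}}
\def\CU{{\mathcal U}}
\def\div{\operatorname{div}}
\def\ord{\operatorname{ord}}
\def\Spec{\operatorname{Spec}}
\def\face{\operatorname{face}}
\def\supp{\operatorname{supp}}
\def\bangle#1{\langle #1 \rangle}

\begin{document}

\title[Divisorial fans via linear programming]%
{Constructing divisorial fans via linear programming}
\author{Claude}
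\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Altmann, Hausen and S\"uss
that divisorial fans define gluings of affine varieties with torus
action, and that all normal varieties with an effective torus action
are obtained like this. The fan is written down directly: each
homogeneous generator of an affine chart contributes one linear
inequality to each polyhedral coefficient. Semiampleness then follows
from linear programming duality, and the face relations follow from a
partition of unity. The argument works in any characteristic, needs
no invariant theory, and does not presuppose the affine case.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the description of normal varieties with an
effective action of an algebraic torus $T$ given by Altmann, Hausen and
S\"uss~\cite{AHS}. Its building blocks are the proper polyhedral
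divisors (pp-divisors) of~\cite{AH}. These are sums
$\D=\sum\Delta_D\otimes D$ of prime divisors $D$ of a base variety $Y$
with polyhedra $\Delta_D$ as coefficients, and each of them defines an
affine $T$-variety $X(\D)$. A divisorial fan is a collection of
pp-divisors on one base which meet along faces. The main result
of~\cite{AHS}, Theorems~5.3 and~5.6 there, says that the varieties
$X(\D)$ of a divisorial fan glue, and that every normal $T$-variety is
such a gluing.

The proof in~\cite{AHS} starts from the affine
classification~\cite[Thm.~3.4]{AH}, which provides for each invariant
affine chart a base of its own, obtained from a limit of GIT quotients.
The main work is to make these descriptions compatible. It is done
in~\cite[Secs.~3 and~4]{AHS} by means of a contraction
$\widetilde X\to X(\D)$, the orbit decomposition of the fibers of
$\widetilde X\to Y$, the description of equivariant
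morphisms~\cite[Thm.~8.8]{AH}, and Zariski's connectedness theorem.
The recent extension to arbitrary fields by
Mart\'inez-N\'u\~nez~\cite{MN} also builds on the affine
classification and a study of open embeddings.

We reverse the order and choose the common base first. Write
homogeneous generators of the algebra of a chart as $f_k\chi^{u_k}$,
with invariant rational functions $f_k$ and weights $u_k$. On any
normal projective model $Y$ of the field of invariant rational
functions, one can set
$$
\Delta_D\ :=\ \{v;\ \ord_D(f_k)+\bangle{u_k,v}\ge 0\text{ for all }k\}.
$$
For instance, the generators $\chi$ and $t\chi$ of the plane with its
scalar action yield the coefficient $[1,\infty)$ at $\infty\in\PP^1$
and $[0,\infty)$ elsewhere. With this formula, intersections take care
of themselves: the generators of two charts together generate the
algebra of their intersection, so the coefficients intersect as well.
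Two things remain to be seen. First, the formula gives a pp-divisor
describing the chart as soon as finitely many explicit monomials in
the $f_k$ are morphisms $Y\to\PP^1$ (Proposition~\ref{prop:pp}).
This is easily arranged for all charts at once. Second, open
inclusions give faces, which one reads off from an equation
$1=\sum a_ib_i$ (Proposition~\ref{prop:face}). None of the tools listed
in the previous paragraph is needed.

Several ingredients have been used before. When $Y$ is a curve, the
above formula is that of Langlois, see~\cite[2.4 and Thm.~2.5]{La1}, and
it is close to Timashev's hypercones~\cite{Ti}; in that case there is
no model to choose. For the use of valuations in higher complexity,
see~\cite[Sec.~7]{AHS} and~\cite{La2}. Fibers of the degree map, which
we use as feasible regions, occur in the toric recipe
of~\cite[Sec.~5]{AHS}. The exchange step in the proof of
Proposition~\ref{prop:pp} is the test set argument of
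Graver~\cite{Gr}, which also underlies the equations of toric Hilbert
schemes~\cite{HS}. Our contribution is to select the base by such a
test set, and the resulting direct proof.

Sections~\ref{sec:affine} and~\ref{sec:open} give short proofs of the
few statements from~\cite{AH} and~\cite{AHS} that are needed for gluing.
Section~\ref{sec:adapted} contains the construction. In
Section~\ref{sec:fans} we deduce the two halves of the main result
(Theorems~\ref{thm:glue} and~\ref{thm:exist}). Besides textbook
algebraic geometry, we use only Sumihiro's Theorem and linear
programming duality. The last section is not part of this proof; it
records that the criteria of~\cite{AHS} for separateness and
completeness need no further input.

\tableofcontents

\section{The affine case}
\label{sec:affine}

Here we set up pp-divisors in terms of affine linear functions and
derive the basic properties of their algebras.

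The ground field $\KK$ is algebraically closed. Varieties are integral
and separated, and points are closed unless stated otherwise. We fix
dual lattices $N$ and $M$ and put $T:=\Spec\KK[M]$. An action is
\emph{effective} if its kernel is trivial as a group scheme.

Let $Y$ be a normal variety that is semiprojective, i.e.\ projective
over an affine variety, and set $K:=\KK(Y)$. In order to treat tail
cones and coefficients simultaneously, we let \emph{the index $D$ run
through the prime divisors of $Y$ and $Y$ itself}, with $\ord_Y:=0$.

A \emph{polyhedral divisor} $\D=\sum\Delta_D\otimes D$ consists of a
pointed polyhedral cone $\Delta_Y=\sigma\subseteq N_\QQ$ and, for each
prime divisor $D$, a polyhedron $\Delta_D\subseteq N_\QQ$ that is empty
or has tail (recession) cone $\sigma$; almost all $\Delta_D$ must
equal~$\sigma$. Inclusions and intersections are understood
coefficientwise. The \emph{locus} $V\subseteq Y$ is the complement of
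the $D$ with $\Delta_D=\emptyset$. For $u\in\sigma^\vee$, let $\D(u)$
be the $\QQ$-divisor on $V$ with the coefficients
$\min\bangle{u,\Delta_D}$. One sets
$$
A\ =\ A(\D)\ :=\ \bigoplus_{u\in\sigma^\vee\cap M}
\Gamma(V,\Of(\D(u)))\,\chi^u\ \subseteq\ K[M],
\qquad
X(\D)\ :=\ \Spec A.
$$
We write $L$ for the quotient field of $K[M]$. Homogeneous elements
are always nonzero. To a homogeneous $a=f\chi^u\in K[M]$ we attach the
affine linear functions
$$
[a]_D\colon N_\QQ\to\QQ,\qquad v\ \mapsto\ \ord_D(f)+\bangle{u,v}.
$$
Then $[ab]_D=[a]_D+[b]_D$, and $a$ lies in $A$ if and only if
$[a]_D\ge0$ on $\Delta_D$ for all $D$. In that case, we put
$$
\div_\D(a)\ :=\ \div(f)|_V+\D(u),
\qquad
V_a\ :=\ V\setminus\supp\div_\D(a).
$$
The coefficient of $\div_\D(a)$ at $D$ is the minimum of $[a]_D$ on
$\Delta_D$. Thus $y\in V_a$ holds if and only if $[a]_D$ has a zero
on $\Delta_D$ for every $D\ni y$.

\begin{definition}[{\cite[Sec.~2]{AHS}}]
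The polyhedral divisor $\D$ is a \emph{pp-divisor} if
\begin{enumerate}
\item[(P1)] $Y\setminus V$ is the support of an effective semiample
divisor,
\item[(P2)] for every $u\in\sigma^\vee\cap M$, the sets $V_a$ with
$a\in A_{nu}$ and $n\ge1$ cover $V$,
\item[(P3)] for $u$ in the interior of $\sigma^\vee$, one of these
sets is affine.
\end{enumerate}
\end{definition}

Since $V$ is quasicompact and $V_{a^k}=V_a$, a single $n$ suffices
in~(P2). So (P2) says that $\D(u)$ is $\QQ$-Cartier and semiample,
and (P3) is bigness in the sense of~\cite{AHS}.

By~(P1), $V$ is the preimage of $Y_0\times\AA^m$ under a projective
morphism $Y\to Y_0\times\PP^m$ with $Y_0$ affine. Hence $A_0=\Of(V)$
is finitely generated, and $V\to\Spec A_0$ is proper and surjective.

For homogeneous $a\in A_w$, the \emph{localization}
of~\cite[Sec.~3]{AHS} takes the form
$$
\D_a\ :=\ \sum\{v\in\Delta_D;\ [a]_D(v)=0\}\otimes D.
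$$
Its locus is $V_a$, and each of its nonempty coefficients equals
$\face(\Delta_D,w)$, the set where $w$ is minimal on $\Delta_D$. For
homogeneous $a,b\in A$, we have $\D_{ab}=\D_a\cap\D_b$.

\begin{lemma}
\label{lem:loc}
For any polyhedral divisor $\D$ and any homogeneous $a\in A$, we have
$A(\D_a)=A[a^{-1}]$.
\end{lemma}

\begin{proof}
Clearly $A(\D_a)$ contains $A$ and $a^{-1}$. Let $b\in A(\D_a)$ be
homogeneous. The conditions for $a^kb\in A$ read
$k[a]_D(v)+[b]_D(v)\ge0$, where $v$ runs through generators of
$\sigma$ for $D=Y$, and through the vertices of $\Delta_D$ otherwise.
Only finitely many of them are nontrivial. In each, either
$[a]_D(v)>0$, or $[a]_D(v)=0$ and $[b]_D(v)\ge0$. So all of them hold
for $k\gg0$.
\end{proof}

\begin{lemma}
\label{lem:int}
Let $\D$ be a polyhedral divisor and $B\subseteq A$ a graded
subalgebra. If $V\to\Spec B_0$ is proper and {\rm (P2)} holds with
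elements $a\in B$, then $A$ is integral over~$B$.
\end{lemma}

\begin{proof}
We show that any valuation ring $R\supseteq B$ of $L$ contains every
homogeneous $b\in A_u$. By the valuative criterion of properness,
$R\cap K$ has a center on $V$. Thus $\Of_{V,y}\subseteq R$ for any
closed point $y\in V$ in the closure of this center. Take
$a\in B_{nu}$ with $y\in V_a$. The divisor
$n\div_\D(b)-\div_\D(a)$ of $b^n/a\in K$ is effective near $y$. So
$b^n\in\Of_{V,y}\,a\subseteq R$, and hence $b\in R$.
\end{proof}

\begin{proposition}[{cf.~\cite[Thm.~3.1]{AH}}]
\label{prop:variety}
For a pp-divisor $\D$, the scheme $X(\D)$ is a normal affine variety
with function field $L$ and an effective $T$-action.
\end{proposition}

\begin{proof}
Cover $\sigma^\vee$ by finitely many polyhedral subcones on which
$u\mapsto\D(u)$ is linear, and fix finitely many lattice generators
for each. For every such generator, choose finitely many $a$ as
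in~(P2) whose sets $V_a$ cover $V$. Let $B$ be the $A_0$-algebra
generated by all these elements. If the degrees of $a$ and $a'$ lie in
one of the subcones, then $V_{aa'}=V_a\cap V_{a'}$. So $B$ satisfies
the assumptions of Lemma~\ref{lem:int}. The integral closure of $B$ in
the finitely generated field $L$ is a finite $B$-module. Hence $A$ is
finitely generated.

For $v\in\Delta_D$, the minimum of $[\,\cdot\,]_D(v)$ over the
homogeneous components is a valuation on $K[M]$. The ring $A$ is cut
out of the normal ring $K[M]$ by these valuations, so it is normal.
Finally, take $a$ as in~(P3). Then $\D_a$ has tail cone $\{0\}$ and
affine locus. Thus $A[a^{-1}]=A(\D_a)$ is nonzero in every degree, and
its degree zero part has quotient field $K$. This gives the remaining
claims.
\end{proof}

\section{Open embeddings}
\label{sec:open}

We now express the face relation through the functions $[a]_D$ and
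show that faces give open subsets. Let $\D'\subseteq\D$ be pp-divisors
on $Y$, and mark the data of $\D'$ with a prime. Then $V'\subseteq V$
and $A\subseteq A'$. For $y\in Y$, let $\Delta_y$ be the Minkowski sum
of the $\Delta_D$ with $D\ni y$; it is empty for $y\notin V$.

\begin{definition}[{\cite[Def.~5.1]{AHS}}]
\label{def:face}
One calls $\D'$ a \emph{face} of $\D$, written $\D'\preceq\D$, if for
every $y\in V'$ there are $w\in\sigma^\vee\cap M$ and a homogeneous
$a\in A_w$ such that
\begin{enumerate}
\item[(i)] $y\in V_a$,
\item[(ii)] $\Delta'_y=\face(\Delta_y,w)$,
\item[(iii)] $\face(\Delta'_z,w)=\face(\Delta_z,w)$ for all $z\in V_a$.
\end{enumerate}
\end{definition}

In~\cite{AHS}, this is phrased with the member $\div_\D(a)$ of the
linear system $|\D(w)|$ instead of $a$.

\begin{lemma}
\label{lem:face}
For $y\in V'$ and homogeneous $a\in A_w$, the conditions
{\rm (i)--(iii)} are equivalent to
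\begin{equation}
\tag{F}
\D_a\subseteq\D',
\quad\text{and}\quad
[a]_D=0\text{ on }\Delta'_D\text{ for all }D\ni y.
\end{equation}
\end{lemma}

\begin{proof}
Assume~(F). Then $\D_a=\D'_a$. For $z\in V_a$ and $D\ni z$, the
coefficient of this divisor at $D$ is nonempty, so it equals both
$\face(\Delta_D,w)$ and $\face(\Delta'_D,w)$. As
$\face(\,\cdot\,,w)$ commutes with Minkowski sums, we get~(iii). For
$D\ni y$, the coefficient is $\Delta'_D\ne\emptyset$, which gives~(i)
and~(ii).

Assume (i)--(iii). If $D$ meets $V_a$, then~(iii) at a general point
of $D$ shows $\face(\Delta_D,w)\subseteq\Delta'_D$. The other
coefficients of $\D_a$ are empty, so $\D_a\subseteq\D'$. Let $D\ni y$.
By~(ii), $w$ is constant on $\Delta'_y$, hence $[a]_D$ is constant on
the summand $\Delta'_D$. By~(i) and $\D_a\subseteq\D'$, it has a zero
there.
\end{proof}

\begin{proposition}
\label{prop:open}
If $\D'\preceq\D$, then the morphism from $X':=X(\D')$ to $X:=X(\D)$
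given by $A\subseteq A'$ is an open embedding. Its image is the union
of the principal open sets $X_a$, where $a\in A$ is homogeneous with
$\D_a\subseteq\D'$.
\end{proposition}

\begin{proof}
For each such $a$ we have $\D_a=\D'_a$. By Lemma~\ref{lem:loc}, the
preimage $X'_a$ of $X_a$ maps isomorphically onto $X_a$. It remains to
see that the ideal $I\subseteq A'$ generated by these $a$ contains~$1$.

Given $y\in V'$, take $a\in A_w$ satisfying~(F). The case $D=Y$
of~(F) shows $-w\in(\sigma')^\vee$. So~(P2) provides $b\in A'_{-nw}$
with $y\in V'_b$. Put $h:=a^nb\in I_0$. For $D\ni y$, evaluating
$[h]_D$ at a zero of $[b]_D$ in $\Delta'_D$ gives $\ord_D(h)=0$.
Hence $h(y)\ne0$. Thus $I_0$ has no common zero on $V'$. Since
$V'\to\Spec A'_0$ is surjective, $1\in I_0$ follows.
\end{proof}

\begin{corollary}
\label{cor:cap}
If $\D'$, $\D''$ and $\D'\cap\D''$ are faces of $\D$, then
$X(\D'\cap\D'')=X(\D')\cap X(\D'')$ holds inside $X(\D)$.
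\end{corollary}

\begin{proof}
Use the description of the images together with $X_a\cap X_b=X_{ab}$
and $\D_a\cap\D_b=\D_{ab}$.
\end{proof}

\section{Adapted base varieties}
\label{sec:adapted}

This section goes the opposite way, from algebras to pp-divisors. Let
$K$ be a finitely generated field over $\KK$. A \emph{model} is a
normal projective variety $Y$ with function field $K$. A \emph{chart
algebra} is a normal, finitely generated, graded $\KK$-subalgebra
$B\subseteq K[M]$ such that each homogeneous element of $K[M]$ is a
quotient of homogeneous elements of $B$. On any model, we define
$$
\D^B:=\sum\Delta_D\otimes D,
\qquad
\Delta_D:=\{v\in N_\QQ;\ [a]_D(v)\ge0
\text{ for all homogeneous }a\in B\}.
$$

Fix homogeneous generators $g_k=f_k\chi^{u_k}$, $k=1,\dots,r$, of $B$.
A homogeneous $a\in B$ is a linear combination of monomials in the
$g_k$ of the same degree, and $[a]_D$ is at least the minimum of their
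functions. So it suffices to impose the inequalities $[g_k]_D\ge0$.
Consequently, $\D^B$ is a polyhedral divisor. Its tail cone $\sigma$
is dual to the cone spanned by the $u_k$, and is pointed because the
$u_k$ generate~$M$. For chart algebras $B$, $B'$ whose compositum
$BB'$ is a chart algebra, and for homogeneous $a\in B$, the same remark
gives
\begin{equation}
\label{eq:rules}
\D^{BB'}\ =\ \D^B\cap\D^{B'},
\qquad
\D^{B[a^{-1}]}\ =\ (\D^B)_a.
\end{equation}

For $\lambda\in\QQ^r$ put $\deg\lambda:=\sum\lambda_ku_k$, and for
$\lambda\in\ZZ^r$ put $g^\lambda:=\prod g_k^{\lambda_k}$. Choose a
finite set $G$ of integral generators of the polyhedral cone
$$
C\ :=\ \{(\alpha,\beta)\in\QQ^r_{\ge0}\times\QQ^r_{\ge0};\
\deg\alpha=\deg\beta\}.
$$

\begin{definition}
A model $Y$ is \emph{adapted} to $B$ (with the chosen $g_k$ and~$G$)
if the rational function $g^{\beta-\alpha}\in K^*$ is a morphism
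$Y\to\PP^1$ for each $(\alpha,\beta)\in G$.
\end{definition}

\begin{remark}
\label{rem:adapted}
Finitely many chart algebras always have a common adapted model. Take
any model, and normalize the closure of the graph of the rational map
to a power of $\PP^1$ given by all the functions in question.
\end{remark}

\begin{proposition}
\label{prop:pp}
If $Y$ is adapted to $B$, then $\D:=\D^B$ is a pp-divisor on $Y$, and
$A(\D)=B$.
\end{proposition}

\begin{proof}
By definition, $B\subseteq A(\D)$. Consider the polyhedra and linear
forms
$$
P(u)\ :=\ \{\lambda\in\QQ^r_{\ge0};\ \deg\lambda=u\},
\qquad
c_D(\lambda)\ :=\ \sum\lambda_k\ord_D(f_k).
$$
Note that $P(u)\neq\emptyset$ for $u\in\sigma^\vee$, and that almost
all $c_D$ vanish. Farkas' Lemma and the duality theorem of linear
programming, see~\cite[Cor.~7.1e and~7.1g]{Sch}, say the following.
\begin{enumerate}
\item[(a)] $\Delta_D$ is nonempty if and only if $c_D\ge0$ on $P(0)$.
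\item[(b)] If $\Delta_D\ne\emptyset$ and $u\in\sigma^\vee$, then
$\min c_D(P(u))+\min\bangle{u,\Delta_D}=0$, and both minima exist.
\end{enumerate}

\smallskip\noindent
\emph{Property} (P1). The cone $P(0)$ is generated by the $\beta$ with
$(0,\beta)\in G$. Let $q_1,\dots,q_s\in B_0$ be the corresponding
monomials $g^\beta$; they are morphisms $Y\to\PP^1$. By~(a),
$\Delta_D$ is empty precisely when some $q_j$ has a pole along $D$. So
$Y\setminus V$ is the support of the base point free divisor
$E:=\sum q_j^*(\infty)$. Moreover, $V$ is the preimage of $\AA^s$
under $Y\to(\PP^1)^s$. Hence $V$ is proper over $\AA^s$, and therefore
over $\Spec B_0$.

\smallskip\noindent
\emph{Property} (P2). Let $u\in\sigma^\vee\cap M$ and $y\in V$.
By~(b), the form $c_y:=\sum_{D\ni y}c_D$ is bounded below on $P(u)$.
Let $\lambda\in P(u)$ minimize it. We claim that $\lambda$ minimizes
each single $c_D$ with $D\ni y$. Given $\lambda'\in P(u)$, write
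$$
(\lambda,\lambda')\ =\ \sum t_i(\alpha_i,\beta_i),
\qquad t_i>0,\quad(\alpha_i,\beta_i)\in G.
$$
As $t_i\alpha_i\le\lambda$ componentwise, the point
$\lambda+t_i(\beta_i-\alpha_i)$ lies in $P(u)$. Minimality yields
$$
0\ \le\ c_y(\beta_i-\alpha_i)\ =\
\sum_{D\ni y}\ord_D(g^{\beta_i-\alpha_i}).
$$
The zeros and the poles of a morphism to $\PP^1$ are disjoint, so no
two terms of this sum have opposite signs. Hence every term is
nonnegative. It follows that
$c_D(\lambda'-\lambda)=\sum t_i\,c_D(\beta_i-\alpha_i)\ge0$ for all
$D\ni y$, as claimed.

Now take $n\ge1$ with $n\lambda$ integral, and set
$a:=g^{n\lambda}\in B_{nu}$. For $D\ni y$, the minimum of $[a]_D$ on
$\Delta_D$ is $n(c_D(\lambda)+\min\bangle{u,\Delta_D})$, which
vanishes by~(b). Thus $y\in V_a$.

\smallskip\noindent
\emph{The algebra.} We have checked the assumptions of
Lemma~\ref{lem:int}. So $A(\D)$ is integral over $B$. As $B$ is normal
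with quotient field $L$, we obtain $A(\D)=B$.

\smallskip\noindent
\emph{Property} (P3). Choose $h\in K^*$ whose pole divisor has an
affine complement $W\subseteq Y$, for example a quotient of two general
linear forms in a projective embedding. Choose a homogeneous
$b\in B$, of degree $w$ say, with $bh\in B$. If $u\in M$ is interior
to $\sigma^\vee$, then $mu-w\in\sigma^\vee$ for some $m\ge1$. So
$k(mu-w)$ is the degree of a monomial $g^\lambda\in B$ for some
$k\ge1$. With $a:=b^kg^\lambda$, both $a$ and $ah$ lie in $B_{kmu}$.
On $V_a$ we have $\div(h)=\div_\D(ah)\ge0$, whence $V_a\subseteq W$.
Thus $V_a$ arises from the affine variety $W$ by removing first the
support of $E$ and then that of $\div_\D(a)$. Both divisors are
effective and $\QQ$-Cartier, so $V_a$ is affine.
\end{proof}

\begin{proposition}
\label{prop:face}
Let $B\subseteq B'$ be chart algebras such that $\Spec B'\to\Spec B$
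is an open embedding. On any model adapted to both,
$\D^{B'}\preceq\D^B$ holds.
\end{proposition}

\begin{proof}
Write $\D':=\D^{B'}\subseteq\D:=\D^B$. The complement of $\Spec B'$ in
$\Spec B$ is closed and invariant, so its ideal has homogeneous
generators $a_i\in B$. We have $B'\subseteq B[a_i^{-1}]$, and hence
$\D_{a_i}\subseteq\D'$ by~\eqref{eq:rules}. The $a_i$ generate the
unit ideal of $B'$. Passing to degree zero and dropping zero terms, we
get
$$
1\ =\ \sum a_ib_i,
\qquad b_i\in B'\text{ homogeneous},\quad a_ib_i\in B'_0=\Of(V').
$$
At a given $y\in V'$, some $a_ib_i$ does not vanish. Then
$[a_i]_D+[b_i]_D=0$ for all $D\ni y$. Both summands are nonnegative on
$\Delta'_D$, so both vanish there. Thus $a_i$ satisfies condition~(F)
of Lemma~\ref{lem:face}.
\end{proof}

\begin{example}
The scalar action on $\AA^3$ has the chart algebra
$B=\KK[\chi,s\chi,t\chi]$, where $K=\KK(s,t)$. The pairs $(e_i,e_j)$
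generate $C$, so adaptedness asks for $s$, $t$ and $s/t$ to be
morphisms. This fails on $\PP^1\times\PP^1$, and indeed $A(\D^B)$ then
contains $st\chi\notin B$. Blowing up $(0,0)$ and $(\infty,\infty)$
gives an adapted model. It is larger than the minimal base $\PP^2$;
minimality plays no role for divisorial fans.
\end{example}

\section{Divisorial fans}
\label{sec:fans}

We are ready to prove the main result.

\begin{definition}[{\cite[Def.~5.2]{AHS}}]
A \emph{divisorial fan} is a finite set $\CS$ of pp-divisors on a
normal semiprojective variety $Y$, with coefficients in $N_\QQ$, such
that the intersection of any two members lies in $\CS$ and is a face
of each of them.
\end{definition}

Finiteness serves only to make the following gluing of finite type.

\begin{theorem}[{\cite[Thm.~5.3]{AHS}}]
\label{thm:glue}
Let $\CS=\{\D^i\}$ be a divisorial fan. Then the varieties
$X_i:=X(\D^i)$ glue along the open embeddings
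$X_i\leftarrow X(\D^i\cap\D^j)\to X_j$ to a normal prevariety $X(\CS)$
with affine diagonal. It carries a unique $T$-action extending the
actions on the $X_i$, and this action is effective.
\end{theorem}

\begin{proof}
The two maps are equivariant open embeddings by
Proposition~\ref{prop:open}. Call their images $X_{ij}\subseteq X_i$
and $X_{ji}\subseteq X_j$, and let
$\varphi_{ij}\colon X_{ij}\to X_{ji}$ be the resulting isomorphism.
By Corollary~\ref{cor:cap}, the variety
$Z:=X(\D^i\cap\D^j\cap\D^k)$ is identified with each of
$X_{ij}\cap X_{ik}$, $X_{ji}\cap X_{jk}$ and $X_{ki}\cap X_{kj}$. All
maps come from inclusions of subrings of $K[M]$. So $\varphi_{ij}$,
$\varphi_{jk}$ and $\varphi_{ik}$ become the identity of $Z$ under
these identifications, which is the cocycle condition. The diagonal is
affine because the $X_{ij}$ are. The other assertions follow from
Proposition~\ref{prop:variety} and the equivariance of
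the~$\varphi_{ij}$.
\end{proof}

\begin{theorem}[{\cite[Thm.~5.6]{AHS}}]
\label{thm:exist}
Let $X$ be a normal variety with an effective $T$-action. Then $X$ is
equivariantly isomorphic to $X(\CS)$ for some divisorial fan $\CS$ on
a normal projective variety.
\end{theorem}

\begin{proof}
By Sumihiro's Theorem~\cite[Cor.~2]{Su}, a normal variety with a torus
action has a finite cover $\CU$ by nonempty invariant affine open
sets. Since $X$ is separated, the intersection of two such sets is
affine, with
\begin{equation}
\label{eq:sep}
\Of(U\cap U')\ =\ \Of(U)\,\Of(U').
\end{equation}
So we may assume that $\CU$ is closed under intersections. Let $U_0$
be its smallest member.

Invert all homogeneous elements of $\Of(U_0)$. The degree zero part
$K$ of the resulting ring is a subfield of $\KK(X)$, hence finitely
generated. The occurring degrees form a subgroup $M'\subseteq M$. The
group scheme $\Spec\KK[M/M']$ acts trivially on $U_0$ and thus on $X$,
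so $M'=M$. Choosing homogeneous elements whose degrees form a basis of
$M$, we identify the ring with $K[M]$. For $U\in\CU$ and a homogeneous
$a\in\Of(U)$ vanishing outside $U_0$, we have
$\Of(U)\subseteq\Of(U_0)\subseteq\Of(U)[a^{-1}]$. Hence all the
$\Of(U)$ are chart algebras in $K[M]$.

Choose a model $Y$ adapted to all of them, see
Remark~\ref{rem:adapted}, and set
$$
\CS\ :=\ \{\D^{\Of(U)};\ U\in\CU\}.
$$
By Proposition~\ref{prop:pp}, $\D^{\Of(U)}$ is a pp-divisor with
algebra $\Of(U)$. By~\eqref{eq:rules} and~\eqref{eq:sep}, the
intersection of $\D^{\Of(U)}$ and $\D^{\Of(U')}$ is
$\D^{\Of(U\cap U')}$. By Proposition~\ref{prop:face}, it is a face of
both. So $\CS$ is a divisorial fan. Its associated prevariety is the
gluing of the sets $U\in\CU$ along the inclusions of the $U\cap U'$,
and this is $X$.
\end{proof}

Taking $\CU=\{X\}$ for affine $X$, one recovers the affine
classification~\cite[Thm.~3.4]{AH}.

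\section{Separateness and completeness}
\label{sec:sep}

As a supplement, we recall how to recognize the varieties, and the
complete ones, among the $X(\CS)$. Here we claim no simplification;
the argument is that of~\cite[Sec.~7]{AHS}.

As there, let $Y$ be smooth, and let valuations be $\QQ$-valued and
trivial on $\KK$. If a valuation $\mu$ of $K$ has a center on $Y$,
write $\mu(D)$ for its value on a local equation of the divisor $D$ at
the center, and set $\mu(\D):=\sigma+\sum_{\mu(D)>0}\mu(D)\Delta_D$.
If it has no center, set $\mu(\D):=\emptyset$.

\begin{theorem}[{\cite[Thm.~7.5]{AHS}}]
The prevariety $X(\CS)$ is separated if and only if
$\mu(\D\cap\D')=\mu(\D)\cap\mu(\D')$ for all $\mu$ and all
$\D,\D'\in\CS$. It is complete if and only if, in addition, $Y$ is
complete and the $\mu(\D)$ with $\D\in\CS$ cover $N_\QQ$ for each
$\mu$.
\end{theorem}

\begin{proof}
A valuation $\nu$ of $L$ determines $\mu:=\nu|_K$ and a vector
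$v\in N_\QQ$ with $\bangle{u,v}=\nu(\chi^u)$. Every pair $(\mu,v)$
occurs: take the minimum of $\mu(f)+\bangle{u,v}$ over the homogeneous
components $f\chi^u$. We claim that $\nu$ has a center on $X(\D)$,
i.e.\ is nonnegative on $A$, if and only if $v\in\mu(\D)$. If $\mu$
has no center on $V$, then both statements fail, because $V$ is proper
over $\Spec A_0$. Otherwise, every homogeneous $a\in A_u$ satisfies
$$
\nu(a)\ =\ \mu(\div_\D(a))\ +\
\bigl(\bangle{u,v}-\min\bangle{u,\mu(\D)}\bigr).
$$
The first summand is nonnegative. By~(P2), it vanishes for some $a$
after replacing $u$ with a positive multiple. This proves the claim.

By the valuative criteria, for which discrete valuations of $L$
suffice (see~\cite[Sec.~II.4]{Ha}), $X(\CS)$ is separated if and only
if every $\nu$ with centers on two charts has a center on their
intersection. It is then complete if and only if every $\nu$ has a
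center. By the claim, and the same criterion for the completeness of
$Y$, these are the stated conditions.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH}
K.~Altmann, J.~Hausen:
Polyhedral divisors and algebraic torus actions.
Math. Ann. 334 (2006), 557--607.

\bibitem{AHS}
K.~Altmann, J.~Hausen, H.~S\"uss:
Gluing affine torus actions via divisorial fans.
Transform. Groups 13 (2008), 215--242; arXiv:math/0606772.

\bibitem{Gr}
J.~E.~Graver:
On the foundations of linear and integer linear programming~I.
Math. Programming 9 (1975), 207--226.

\bibitem{HS}
M.~Haiman, B.~Sturmfels:
Multigraded Hilbert schemes.
J. Algebraic Geom. 13 (2004), 725--769.

\bibitem{Ha}
R.~Hartshorne:
Algebraic Geometry.
Graduate Texts in Mathematics 52, Springer, 1977.

\bibitem{La1}
K.~Langlois:
Polyhedral divisors and torus actions of complexity one over arbitrary
fields. J. Pure Appl. Algebra 219 (2015); arXiv:1207.0208.

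\bibitem{La2}
K.~Langlois:
On the classification of normal $G$-varieties with spherical orbits.
arXiv:1610.02837.

\bibitem{MN}
G.~Mart\'inez-N\'u\~nez:
Divisorial fans and algebraic torus actions over arbitrary fields.
arXiv:2512.22432.

\bibitem{Sch}
A.~Schrijver:
Theory of Linear and Integer Programming. Wiley, 1986.

\bibitem{Su}
H.~Sumihiro:
Equivariant completion.
J. Math. Kyoto Univ. 14 (1974), 1--28.

\bibitem{Ti}
D.~Timashev:
Torus actions of complexity one.
In: Toric Topology, Contemp. Math. 460, Amer. Math. Soc., 2008,
349--364.

\end{thebibliography}

\end{document}
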